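# Hyperreflexivity does not imply complete hyperreflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a negative answer to the question whether every hyperreflexive space of operators is completely hyperreflexive. We exhibit a space $\mathcal S$ with distance constant $1$ such that $M_m(\mathcal S)$ has distance constant exactly $m$ for every $m$. This is the fastest growth possible. We also construct a trace class operator whose weakly closed algebra is hyperreflexive but not completely hyperreflexive.

## 1. The problem and the results

Hilbert spaces are complex, and inner products are linear in the first variable. Let $\mathcal X\subseteq B(H,K)$ be a subspace closed in the weak operator topology (WOT). A *test* for $\mathcal X$ is a pair $(x,y)\in H\times K$ with $\langle Ax,y\rangle=0$ for all $A\in\mathcal X$. Put

$$\beta(X,\mathcal X)=\sup\{|\langle Xx,y\rangle| : (x,y)\text{ is a test for }\mathcal X,\ \|x\|,\|y\|\le1\}.$$

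For a unital algebra this is the usual quantity $\sup\|P^\perp XP\|$, taken over invariant projections $P$. Always $\beta(X,\mathcal X)\le\operatorname{dist}(X,\mathcal X)$.

The *distance constant* $\kappa(\mathcal X)$ is the least $c$ such that

$$\operatorname{dist}(X,\mathcal X)\le c\,\beta(X,\mathcal X)\qquad\text{for all }X,$$

and is $\infty$ if there is no such $c$. The space is *hyperreflexive* if $\kappa(\mathcal X)<\infty$. It is *completely hyperreflexive* if $\mathcal X\,\bar\otimes\,B(\ell^2)$ is hyperreflexive. We write $\kappa_{p,q}(\mathcal X)$ for the distance constant of the matrix space $M_{p,q}(\mathcal X)\subseteq B(H^q,K^p)$.

> **Problem.** Is every hyperreflexive subspace, or algebra, completely hyperreflexive?

For subspaces this is Question 6.4 of Davidson and Levene [3], who already called it long-standing. Jaëck and Power [11, §3] raise it for algebras. It is recorded as open again in [4] and [5].

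### Previous results

Complete hyperreflexivity is known for several classes:

- nest algebras, by Arveson's distance formula [1];
- the analytic Toeplitz algebra and the free semigroupoid algebras of finite graphs [11];
- ranges of Schur idempotents in the Boolean lattice generated by the contractive ones [5].

For von Neumann algebras the question is tied to Kadison's similarity problem [6, 7]. The recent preprint [12] announces a universal distance constant for von Neumann algebras, which gives a positive answer for that class.

In the negative direction, the best result I know is due to Davidson and Levene [3]: a space with constant $1$ can have complete constant strictly greater than $1$. Separately, Benhida, Kliś-Garlicka and Ptak [2] proved that the skew-symmetric operators are hyperreflexive with constant at most $3$.

### New results

**Theorem A.** *Let*

$$\mathcal S=\{S=(s_{ij})\in B(\ell^2) : j\,s_{ij}+i\,s_{ji}=0\ \text{ for all } i,j\ge1\}.$$

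*Then $\kappa_{p,q}(\mathcal S)=\sqrt{pq}$ for all $p,q\ge1$. In particular, $\mathcal S$ is hyperreflexive with constant $1$ and is not completely hyperreflexive.*

Every space satisfies $\kappa_{p,q}\le\sqrt{pq}\,\kappa$ (Lemma 1), so this example is extremal at every matrix level.

Write $W(T)$ for the unital WOT-closed algebra generated by an operator $T$.

**Theorem B.** *There is a trace class operator $T$, an orthogonal direct sum of diagonalizable matrices, such that*

$$\kappa(W(T))\le30\qquad\text{and}\qquad\kappa_{p,q}(W(T))\ge\sqrt{pq}\quad\text{for all }p,q\ge 1.$$

*Thus the answer is negative even for singly generated unital algebras.*

**Corollary C.** *For every nest $\mathcal N$ on an infinite-dimensional Hilbert space, neither $\mathcal S\,\bar\otimes\operatorname{Alg}\mathcal N$ nor $W(T)\,\bar\otimes\operatorname{Alg}\mathcal N$ is hyperreflexive, although all the factors are.*

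### Related ideas

Helmer [8] studies reflexivity of noncommutative Hardy algebras in two steps. He isolates Fourier coefficients by averaging over the gauge group. He then tests them against the pure powers $\eta\otimes\cdots\otimes\eta$, which span the symmetric part of Fock space. In the scalar case and in degree two, these tests determine a tensor exactly up to an antisymmetric one.

Our example resembles this picture, with the antisymmetric tensors regarded as operators. The pure squares are then the only tests. There are enough of them to compute the distance exactly. At higher matrix levels, however, every test is a pair of elementary tensors, and such pairs cannot detect the norm of an operator matrix. Adding weights makes this loss maximal. Averaging over diagonal unitaries then lets us pass to algebras.

Placing a subspace in a corner of a singly generated algebra is an idea of Wogen [13]. Continuity properties of distance constants were studied by Ionaşcu [10]. Beyond textbook functional analysis, our proofs use only Takagi's factorization [9, §4.4]: *a complex symmetric matrix equals $V\Sigma V^\top$, with $V$ unitary and $\Sigma$ diagonal and nonnegative.*

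**Relation to the classification in [3].** That paper also contains a classification of subspaces with constant $1$. As I recall it, the list is built from nest bimodules, one-dimensional spaces and certain masa bimodules, and it does not include the skew-symmetric $3\times3$ matrices. If so, the list is incomplete, by the short computation that opens the proof of Proposition 5. I have not re-examined that classification, and nothing below uses it. The negative answer to the Problem needs only a finite constant for the skew-symmetric operators, which is also supplied by [2].

## 2. Three elementary lemmas

**Lemma 1.**

(a) $\kappa_{p,q}(\mathcal X)\le\sqrt{pq}\,\kappa(\mathcal X)$.

(b) *If $P,Q$ are projections with $Q\mathcal XP\subseteq\mathcal X$, then the space $Q\mathcal XP\subseteq B(PH,QK)$ satisfies $\kappa(Q\mathcal XP)\le\kappa(\mathcal X)$. The same holds for $\kappa_{p,q}$.*

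(c) $\kappa(\mathcal X\,\bar\otimes\,B(\ell^2))\ge\kappa_{p,q}(\mathcal X)$ *for all $p,q$.*

*Proof.* (a) Let $X=[X_{kl}]$ and $b=\beta(X,M_{p,q}(\mathcal X))$. A test for $\mathcal X$, placed in coordinates $l$ and $k$, is a test for $M_{p,q}(\mathcal X)$. Hence $\operatorname{dist}(X_{kl},\mathcal X)\le\kappa(\mathcal X)b$. Now use $\|[Y_{kl}]\|^2\le\sum\|Y_{kl}\|^2$.

(b) Let $X=QXP$. Compression gives $\operatorname{dist}(X,Q\mathcal XP)\le\operatorname{dist}(X,\mathcal X)$. If $(x,y)$ is a test for $\mathcal X$, then $(Px,Qy)$ is a test for $Q\mathcal XP$. Hence $\beta(X,\mathcal X)\le\beta(X,Q\mathcal XP)$, and the inequality follows. For $\kappa_{p,q}$, apply it to $M_{p,q}(\mathcal X)$.

(c) This is a special case of (b). ∎

Suppose $H=\bigoplus H_a$ and $K=\bigoplus K_a$ over the same countable index set, with coordinate projections $P_a$ and $Q_a$. For a set $F$ of indices, let $P_F=\sum_{a\in F}P_a$, and define $Q_F$ likewise. Let $\Delta X=\sum_aQ_aXP_a$.

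**Lemma 2.** $\|X-\Delta X\|\le2\sup_F\|Q_{F^c}XP_F\|$.

*Proof.* Choose $F$ at random, including each index independently with probability $1/2$. The weak expectation of $(Q_F-Q_{F^c})X(P_F-P_{F^c})$ is $\Delta X$. Moreover,

$$X-(Q_F-Q_{F^c})X(P_F-P_{F^c})=2\,(Q_{F^c}XP_F+Q_FXP_{F^c}).$$

The two terms on the right have orthogonal initial spaces and orthogonal ranges. The norm of their sum is therefore the larger of their norms. ∎

**Lemma 3.**

(a) *Let $\mathcal X_n\subseteq B(H_n)$, and let $\prod\mathcal X_n$ be the space of bounded block diagonal operators with $n$-th block in $\mathcal X_n$. Then $\kappa(\prod\mathcal X_n)\le2+\sup_n\kappa(\mathcal X_n)$.*

(b) *For $\mathcal X\subseteq B(H)$, let*

$$\mathcal X^+=\{(\lambda I+A)\oplus\lambda : \lambda\in\mathbb C,\ A\in\mathcal X\}\subseteq B(H\oplus\mathbb C).$$

*Then $\kappa(\mathcal X^+)\le2+2\kappa(\mathcal X)$.*

*Proof.* In either case, let $b$ be the value of $\beta$ at an operator $X$. Both spaces are block diagonal, so Lemma 2 gives $\|X-\Delta X\|\le2b$.

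(a) Tests for $\mathcal X_n$ are tests for the product. So the $n$-th block of $\Delta X$ is within $\kappa(\mathcal X_n)b$ of $\mathcal X_n$. When the supremum is finite, the approximants are uniformly bounded and define an element of the product.

(b) Here $\Delta X=(X+UXU)/2$, where $U=I\oplus(-1)$ commutes with $\mathcal X^+$. Thus $\beta(\Delta X,\mathcal X^+)\le b$. Write $\Delta X=\mu I+(Y\oplus0)$.

If $(x,y)$ is a test for $\mathcal X$ with $\|x\|,\|y\|\le1$, then $\big(x\oplus(-\langle x,y\rangle),\ y\oplus1\big)$ is a test for $\mathcal X^+$. Both of these vectors have norm at most $\sqrt2$. Hence $\beta(Y,\mathcal X)\le2b$, and so $\operatorname{dist}(\Delta X,\mathcal X^+)\le2\kappa(\mathcal X)b$. ∎

## 3. Weighted skew-symmetric operators

Fix $d_1\ge d_2\ge\cdots>0$ and let $D=\operatorname{diag}(d_i)$. Define

$$\mathcal S_D=\{S\in B(\ell^2):(DS)^\top=-DS\}=\{S:d_is_{ij}+d_js_{ji}=0\text{ for all }i,j\}.$$

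This space is WOT-closed. The space in Theorem A is the case $d_i=1/i$.

Let $e_i$ be the standard basis vectors, $E_{ij}$ the matrix units, and $P_n$ the projection onto $\mathbb C^n=\operatorname{span}(e_1,\dots,e_n)$. Put $\mathcal S_n=P_n\mathcal S_DP_n$. It is contained in $\mathcal S_D$, and we regard it as a subspace of $M_n$.

**Lemma 4.** *Let $\mathcal X$ be $\mathcal S_D$ or $\mathcal S_n$.*

(a) *A pair $(x,y)$ is a test for $\mathcal X$ if and only if $Dx$ and $\bar y$ are linearly dependent.*

(b) *Every test $(\xi,\eta)$ for $M_{p,q}(\mathcal X)$ with $\xi\neq0$ and $\eta\ne0$ has the form*

$$\xi=(b_1x,\dots,b_qx),\qquad\eta=(a_1y,\dots,a_py),$$

*with unit vectors $x,y$ and scalars $a_k,b_l$.*

*Proof.* (a) If $S\in\mathcal X$, then $DS$ is skew-symmetric. So $\langle Sx,D\bar x\rangle=x^\top DSx=0$, which proves sufficiency.

Conversely, $d_jE_{ij}-d_iE_{ji}\in\mathcal X$. A test therefore satisfies $\bar y_i(Dx)_j=\bar y_j(Dx)_i$ for all $i,j$. This is linear dependence.

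(b) Each pair $(\xi_l,\eta_k)$ is a test for $\mathcal X$. Fix $l$ with $\xi_l\ne0$. Since $D$ is injective, (a) shows that every $\eta_k$ is a multiple of $D\bar\xi_l$. Some $\eta_k$ is nonzero, so (a) also shows that every component of $\xi$ is a multiple of $\xi_l$. ∎

The unweighted case already settles the Problem for subspaces.

**Proposition 5.** *The space $\mathcal S_I$ of skew-symmetric operators on $\ell^2$ has constant $1$ and is not completely hyperreflexive.*

*Proof.* Given $X$, put $Y=(X+X^\top)/2$, so that $X-Y\in\mathcal S_I$. Since $(z,\bar z)$ is a test, $|z^\top Yz|=|z^\top Xz|\le\beta(X,\mathcal S_I)\|z\|^2$. The identity

$$4y^\top Yx=(x+y)^\top Y(x+y)-(x-y)^\top Y(x-y)$$

and the parallelogram law give $\|Y\|\le\beta(X,\mathcal S_I)$. Thus $\kappa(\mathcal S_I)=1$.

Now let $X$ be the column of length $n^2$ with entries $E_{ij}$, $1\le i,j\le n$. By Lemma 4(b), a test of unit vectors for $M_{n^2,1}(\mathcal S_I)$ has the form $\xi=x$, $\eta=(a_{ij}y)$, where $x,y,a$ have norm one. Then

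$$|\langle X\xi,\eta\rangle|=\Big|\sum_{i,j\le n}\bar a_{ij}x_j\bar y_i\Big|\le1.$$

Let $S=(S_{ij})$ be any column of skew-symmetric operators. Symmetric and skew-symmetric matrices are orthogonal in the Hilbert–Schmidt inner product, so

$$n\|X-S\|^2\ge\sum_{i,j\le n}\|P_n(E_{ij}-S_{ij})P_n\|_2^2\ge\sum_{i,j\le n}\Big\|\frac{E_{ij}+E_{ji}}2\Big\|_2^2=\frac{n(n+1)}2 .$$

Hence $\kappa_{n^2,1}(\mathcal S_I)\ge\sqrt{(n+1)/2}$. Apply Lemma 1(c). ∎

For the sharp result we need the weights. They do not change the scalar constant.

**Proposition 6.** *For all weights and all $n$, $\kappa(\mathcal S_n)=\kappa(\mathcal S_D)=1$.*

*Proof.* We first work in $M_n$, writing $D$ for its compression. Under the pairing $\operatorname{tr}(X\omega)$, the annihilator of $\mathcal S_n$ is $\{ZD:Z=Z^\top\}$. By duality it suffices to prove

$$|\operatorname{tr}(X\omega)|\le\beta(X,\mathcal S_n)\,\|\omega\|_1\qquad(\omega=ZD,\ Z=Z^\top).\tag{1}$$

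By continuity we may assume that $Z$ is invertible.

Take the polar decomposition $\omega=AU$, with $A$ positive definite and $U$ unitary. The matrix $A^{-1/2}Z(A^{-1/2})^\top$ is symmetric, so it has a Takagi factorization $V\Sigma V^\top$ with $\Sigma=\operatorname{diag}(\sigma_k)$. Put $F=A^{1/2}V$. Then $F$ is invertible, and

$$FF^*=A,\qquad Z=F\Sigma F^\top .$$

Thus $F\Sigma F^\top D=\omega=FF^*U$. Cancelling $F$ gives

$$\Sigma F^\top D=F^*U.$$

Let $f_k$ be the $k$-th column of $F$. Comparing the norms of the $k$-th rows in the last identity gives $\sigma_k\|Df_k\|=\|f_k\|$.

Now $\omega=\sum_k\sigma_kf_k(Df_k)^\top$, and each $(f_k,D\bar f_k)$ is a test. Therefore

$$|\operatorname{tr}(X\omega)|\le\sum_k\sigma_k|\langle Xf_k,D\bar f_k\rangle|\le\beta(X,\mathcal S_n)\sum_k\|f_k\|^2 .$$

Since $\sum\|f_k\|^2=\operatorname{tr}A=\|\omega\|_1$, this proves (1).

Finally, let $X\in B(\ell^2)$ and $b=\beta(X,\mathcal S_D)$. By Lemma 4(a), tests for $\mathcal S_n$ are tests for $\mathcal S_D$. So there are $S_n\in\mathcal S_n$ with $\|P_nXP_n-S_n\|\le b$. This bounded sequence has a WOT cluster point $S\in\mathcal S_D$, and $\|X-S\|\le b$. ∎

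When $d_j$ is much smaller than $d_i$, the $(i,j)$ entry of every contraction in $\mathcal S_D$ is almost zero. The next lemma exploits a whole corner of such entries. For $p+q\le n$ put

$$c_n(p,q)=\frac{\sqrt{pq}}{1+\sqrt{pq}\;d_{n-q+1}/d_p}.$$

**Lemma 7.** *If $p+q\le n$, there is $X\in M_{p,q}(M_n)$ with*

$$\beta(X,M_{p,q}(\mathcal S_n))\le1,\qquad\operatorname{dist}(X,M_{p,q}(\mathcal S_n))\ge c_n(p,q).$$

*Proof.* Put $j_l=n-q+l$ for $1\le l\le q$, so that $j_l>p$. Let $X_{kl}=E_{k,j_l}$. For a test as in Lemma 4(b),

$$|\langle X\xi,\eta\rangle|=\Big|\sum_lb_lx_{j_l}\Big|\,\Big|\sum_ka_ky_k\Big|\le\|b\|\|a\|=\|\xi\|\|\eta\|.$$

This is the first inequality.

Let $S=[S_{kl}]\in M_{p,q}(\mathcal S_n)$. Put $\delta=\|X-S\|$ and $\varepsilon=d_{n-q+1}/d_p$. The $(j_l,k)$ entry of $X_{kl}$ is zero, so that entry of $S_{kl}$ has modulus at most $\delta$. The defining relation of $\mathcal S_n$ gives

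$$|(S_{kl})_{k,j_l}|\le\frac{d_{j_l}}{d_k}\,\delta\le\varepsilon\delta .$$

Take $u=(e_{j_1},\dots,e_{j_q})$ and $v=(e_1,\dots,e_p)$. Then

$$pq=\langle Xu,v\rangle\le|\langle(X-S)u,v\rangle|+|\langle Su,v\rangle|\le\sqrt{pq}\,\delta+pq\,\varepsilon\delta .$$

Hence $\delta\ge c_n(p,q)$. ∎

**Proof of Theorem A.** Take $d_i=1/i$. Then $c_n(p,q)\to\sqrt{pq}$ as $n\to\infty$. Lemmas 1(b) and 7 give $\kappa_{p,q}(\mathcal S)\ge\sqrt{pq}$. Proposition 6 and Lemma 1(a) give the reverse inequality. By Lemma 1(c), $\mathcal S$ is not completely hyperreflexive. ∎

## 4. A single operator

Keep $d_i=1/i$ and fix $n\ge2$. We approximate a copy of $\mathcal S_n$ by algebras spanned by commuting idempotents, with distance constants bounded independently of $n$.

Let $\Omega=\{(i,j):1\le i,j\le n,\ i\ne j\}$, and let $G=\ell^2(\Omega)$ with basis $e_{ij}$. Row $i$ of $\Omega$ is the set of pairs with first coordinate $i$, and column $j$ is the set of pairs with second coordinate $j$.

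Put $w_{ij}=\operatorname{sgn}(j-i)/d_i$. Define $C:\mathbb C^n\to G$ and $R:G\to\mathbb C^n$ by

$$(Cx)_{ij}=x_j,\qquad(R^*y)_{ij}=w_{ij}y_i .$$

Let $\mathcal D$ be the algebra of functions $f$ on $\Omega$ with $f_{ij}=f_{ji}$, acting on $G$ by multiplication. The matrix $RfC$ has zero diagonal and off-diagonal entries $w_{ij}f_{ij}$. Hence

$$R\mathcal DC=\mathcal S_n .$$

For $t\ge0$ and $f\in\mathcal D$, define an operator on $\mathbb C^n\oplus G\oplus\mathbb C^n$ by

$$\pi_t(f)=\begin{pmatrix}R\\ tI\\0\end{pmatrix}f\begin{pmatrix}0&tI&C\end{pmatrix}=\begin{pmatrix}0&tRf&RfC\\0&t^2f&tfC\\0&0&0\end{pmatrix}.$$

Then $\pi_t(f)\pi_t(g)=t^2\pi_t(fg)$, so $\mathcal B_t=\pi_t(\mathcal D)$ is an algebra. For $t>0$, the map $t^{-2}\pi_t$ is an isomorphism of $\mathcal D$ onto $\mathcal B_t$. The algebra $\mathcal B_0$ is $\mathcal S_n$ placed in the $(1,3)$ corner.

**Lemma 8.** *$\kappa(\mathcal B_t)\le13$ for all sufficiently small $t>0$.*

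*Proof.* A pair $(\xi,\eta)$ is a test for $\mathcal B_t$ exactly when

$$\langle f(t\xi_2+C\xi_3),\ R^*\eta_1+t\eta_2\rangle=0\qquad\text{for all }f\in\mathcal D.\tag{2}$$

In particular, (2) holds if $t\xi_2+C\xi_3$ and $R^*\eta_1+t\eta_2$ have disjoint supports in $\Omega$.

Suppose the lemma fails, and put $b=1/13$. Then there are $t_\nu\to0$ and operators $X_\nu$ with

$$\operatorname{dist}(X_\nu,\mathcal B_{t_\nu})=1,\qquad\beta(X_\nu,\mathcal B_{t_\nu})\le b.$$

Subtracting a nearest point, we may assume $\|X_\nu\|=1$. The dimension is finite, so we may also assume $X_\nu\to X$. Since $\pi_{t_\nu}(f)\to\pi_0(f)$ for each $f$,

$$\operatorname{dist}(X,\mathcal B_0)\ge1.\tag{3}$$

If $(\xi(t),\eta(t))$ is a test for $\mathcal B_t$ for each $t>0$ and converges to $(\xi,\eta)$ as $t\to0$, then

$$|\langle X\xi,\eta\rangle|\le b\|\xi\|\|\eta\|.\tag{4}$$

We use (4) to estimate the blocks $X_{rs}$, $1\le r,s\le3$.

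*First column and last row.* Condition (2) holds whenever $\xi=(\xi_1,0,0)$ or $\eta=(0,0,\eta_3)$. So the first block column and the last block row of $X$ each have norm at most $b$.

*The block $X_{13}$.* If $(x,y)$ is a test for $\mathcal S_n$, then $((0,0,x),(y,0,0))$ satisfies (2) for all $t$. By Proposition 6, $\operatorname{dist}(X_{13},\mathcal S_n)\le b$.

*The block $X_{22}$.* Decompose $G$ into its coordinate lines. If $g,h\in G$ have disjoint supports, then $((0,g,0),(0,h,0))$ satisfies (2). By Lemma 2, $\|X_{22}-\Delta X_{22}\|\le2b$.

The pair

$$\xi(t)=(0,e_{ij},-te_j),\qquad\eta(t)=(0,e_{ij},0)$$

also satisfies (2), because $e_{ij}-Ce_j$ vanishes at $(i,j)$. So (4) gives $\|\Delta X_{22}\|\le b$. Hence $\|X_{22}\|\le3b$.

*The block $X_{23}$.* Decompose $\mathbb C^n$ into its coordinate lines, and $G$ according to the columns of $\Omega$. Suppose $x$ is supported on a set $F$, and $g$ on the columns with index outside $F$. Then $((0,0,x),(0,g,0))$ satisfies (2). By Lemma 2, $\|X_{23}-\Delta X_{23}\|\le2b$.

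If $g$ is supported on column $j$, put $y_i=-g_{ij}/w_{ij}$ for $i\ne j$ and $y_j=0$. Then $R^*y+g$ vanishes on column $j$, which is the support of $Ce_j$. So

$$\xi(t)=(0,0,e_j),\qquad\eta(t)=(ty,g,0)$$

satisfies (2). Thus $\|\Delta X_{23}\|\le b$, and $\|X_{23}\|\le3b$.

*The block $X_{12}$.* Now decompose $G$ according to the rows of $\Omega$. Suppose $g$ is supported on the rows with index in $F$, and $y$ is supported outside $F$. Then $((0,g,0),(y,0,0))$ satisfies (2). By Lemma 2, $\|X_{12}-\Delta X_{12}\|\le2b$.

If $g$ is supported on row $i$, put $x_j=-g_{ij}$ for $j\ne i$ and $x_i=0$. Then $g+Cx$ vanishes on row $i$, which is the support of $R^*e_i$. So

$$\xi(t)=(0,g,tx),\qquad\eta(t)=(e_i,0,0)$$

satisfies (2). Thus $\|\Delta X_{12}\|\le b$, and $\|X_{12}\|\le3b$.

Adding these estimates gives $\operatorname{dist}(X,\mathcal B_0)\le2b+b+9b=12/13$. This contradicts (3). ∎

**Lemma 9.** *If $p+q\le n$, then $\liminf_{t\to0}\kappa_{p,q}(\mathcal B_t^+)\ge c_n(p,q)$.*

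*Proof.* Take $X=[X_{kl}]$ from Lemma 7. Form $\widehat X$ by placing each $X_{kl}$ in the $(1,3)$ corner of an otherwise zero operator on $\mathbb C^n\oplus G\oplus\mathbb C^n\oplus\mathbb C$. The $(1,3)$ corner of every element of $\mathcal B_t^+$ lies in $\mathcal S_n$. Hence

$$\operatorname{dist}(\widehat X,M_{p,q}(\mathcal B_t^+))\ge c_n(p,q)\qquad\text{for all }t.$$

It remains to show that $\limsup_{t\to0}\beta(\widehat X,M_{p,q}(\mathcal B_t^+))\le1$. Take $t_\nu\to0$ and tests $(\xi^\nu,\eta^\nu)$ for $M_{p,q}(\mathcal B_{t_\nu}^+)$ in the unit balls. Along a subsequence they converge to a test $(\xi,\eta)$ for $M_{p,q}(\mathcal B_0^+)$.

Let $\xi'$ consist of the third components of the $q$ entries of $\xi$. Let $\eta'$ consist of the first components of the $p$ entries of $\eta$. Then $(\xi',\eta')$ is a test for $M_{p,q}(\mathcal S_n)$. So $|\langle\widehat X\xi,\eta\rangle|=|\langle X\xi',\eta'\rangle|\le1$, as required. ∎

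**Proof of Theorem B.** For each $n\ge2$, Lemmas 3(b), 8 and 9 let us choose $t_n>0$ so that the corresponding algebra $\mathcal A_n=\mathcal B_{t_n}^+$ satisfies

$$\kappa(\mathcal A_n)\le28,\qquad\kappa_{p,q}(\mathcal A_n)\ge c_n(p,q)-\frac1n\quad\text{whenever }p+q\le n.$$

Let $\mathcal A=\prod_n\mathcal A_n$, a unital WOT-closed algebra. Lemma 3(a) gives $\kappa(\mathcal A)\le30$. Lemma 1(b) gives $\kappa_{p,q}(\mathcal A)\ge\sup_n\kappa_{p,q}(\mathcal A_n)\ge\sqrt{pq}$.

It remains to find a generator. Since $t_n>0$, each $\mathcal A_n$ is isomorphic to the algebra of all functions on a finite set. It is therefore spanned by its minimal idempotents.

List the minimal idempotents of all the $\mathcal A_n$ as $J_1,J_2,\dots$, extended by zero to the direct sum. They have finite rank, and $J_rJ_s=0$ for $r\ne s$. Choose $\lambda_1>\lambda_2>\cdots>0$ with $\sum\lambda_r\|J_r\|_1<\infty$, and put

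$$T=\sum_r\lambda_rJ_r\in\mathcal A .$$

This is a trace class direct sum of diagonalizable matrices. By dominated convergence, as $k\to\infty$,

$$\lambda_r^{-k}\Big(T-\sum_{s<r}\lambda_sJ_s\Big)^k=J_r+\sum_{s>r}(\lambda_s/\lambda_r)^kJ_s\longrightarrow J_r$$

in norm. By induction, every $J_r$ lies in $W(T)$. Every element of $\mathcal A$ is the strong limit of its finite block truncations, and these lie in the span of the $J_r$. Hence $W(T)=\mathcal A$. By Lemma 1(c), this algebra is not completely hyperreflexive. ∎

**Proof of Corollary C.** Let $\mathcal X$ be $\mathcal S$ or $W(T)$, and let $\mathcal N$ act on $K$. If $\mathcal N$ is trivial, then $\operatorname{Alg}\mathcal N=B(K)$. Otherwise choose a nontrivial projection $N\in\mathcal N$. Then $NB(K)N^\perp\subseteq\operatorname{Alg}\mathcal N$, and at least one of $N,N^\perp$ has infinite rank.

In both cases there are projections $Q,P$ of finite ranks $p,q$, with $pq$ arbitrarily large, such that $QB(K)P\subseteq\operatorname{Alg}\mathcal N$. The corner

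$$(I\otimes Q)(\mathcal X\,\bar\otimes\operatorname{Alg}\mathcal N)(I\otimes P)=\mathcal X\otimes QB(K)P$$

is contained in $\mathcal X\,\bar\otimes\operatorname{Alg}\mathcal N$ and is a copy of $M_{p,q}(\mathcal X)$. By Lemma 1(b), $\kappa(\mathcal X\,\bar\otimes\operatorname{Alg}\mathcal N)\ge\sqrt{pq}$. So this constant is infinite. ∎

The examples above are not bimodules over maximal abelian selfadjoint algebras. The Problem restricted to such bimodules is not decided here.

## References

1. W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975), 208–233.
2. C. Benhida, K. Kliś-Garlicka and M. Ptak, *Skew-symmetric operators and reflexivity*, Math. Slovaca 68 (2018); arXiv:1605.05724.
3. K. R. Davidson and R. H. Levene, *1-hyperreflexivity and complete hyperreflexivity*, J. Funct. Anal. 235 (2006); arXiv:math/0509182.
4. G. K. Eleftherakis, *Stable properties of hyperreflexivity*, arXiv:1401.3139.
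5. G. K. Eleftherakis, R. H. Levene and I. G. Todorov, *Schur idempotents and hyperreflexivity*, arXiv:1502.01530.
6. G. K. Eleftherakis and E. Papapetros, *The similarity problem and hyperreflexivity of von Neumann algebras*, arXiv:2306.07605.
7. G. K. Eleftherakis and V. I. Paulsen, *Hyperreflexivity of von Neumann algebras and similarity of finitely generated $C^*$-algebras*, arXiv:2505.08720.
8. L. Helmer, *Reflexivity of non commutative Hardy algebras*, arXiv:1410.1788.
9. R. A. Horn and C. R. Johnson, *Matrix Analysis*, Cambridge University Press.
10. I. Ionaşcu, *Continuity of the constant of hyperreflexivity*, J. Operator Theory 32 (1994), 353–379.
11. F. Jaëck and S. C. Power, *Hyper-reflexivity of free semigroupoid algebras*, arXiv:math/0311201.
12. OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, September 2026, github.com/openai/math.
13. W. R. Wogen, *Some counterexamples in nonselfadjoint algebras*, Ann. of Math. 126 (1987), 415–427.
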